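\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp relaxation times for blocks of a quenched bosonic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Mott state that is released to free hopping is known to become
stationary on every fixed set of sites. We determine how fast this
happens and how large the set may be. For every filling we find the
trace distance between a block of $s$ sites and its steady state, up
to constant factors, for all $s$ and all large times $t$. A fixed
block relaxes as $(\log t)/t$. A growing block relaxes if and only if
$s=o(t^{3/5})$, so its relaxation time is of order $s^{5/3}$, much
longer than the time sound needs to cross it. The crossover follows an
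explicit error function that does not depend on the filling. These
results come from a two-sided quantum central limit theorem whose
constants are independent of the number of modes. We also show that a
finite ring has no local recurrence at any time polynomial in its
length, and that periodic density waves have relaxation time of order
$s^2$.
\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices allow one to watch a closed many-body
system approach equilibrium. A basic solvable example is due to
Cramer, Dawson, Eisert and Osborne \cite{CDEO}. They quench the
Bose-Hubbard chain from a Mott state to free hopping and prove that
any fixed block converges, in trace norm and without a time average,
to a product of Gaussian states. Their argument proceeds through
pointwise convergence of characteristic functions. It uses a
$t^{-1/3}$ bound on the propagator and applies until a time
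proportional to the length of the ring.

This mechanism has since been established more widely. Cramer and
Eisert allowed correlated initial states \cite{CE}. For fermions there
are power-law error bounds for local observables \cite{Gluza}, and the
decay of individual connected correlators is analysed in
Ref.~\cite{MS}. For the underlying central limit theorem \cite{CH},
rates in trace norm were found in Ref.~\cite{BDLR} and optimal rates
in Ref.~\cite{Beigi}. In these works the number of observed modes is
held fixed. The dependence of relaxation on the block length has been
studied for Gaussian states of the Ising chain \cite{FE}. For the Mott
quench, which is not Gaussian, R\'enyi entropies of large blocks have
been written as permanents, bounded, and evaluated numerically
\cite{Kag}. As far as we know, neither the true rate in trace norm nor
the largest relaxed block has been determined for this quench.

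Here we determine both. One might expect a block of length $s$ to be
relaxed as soon as $Jt\gg s$, where $J$ is the hopping strength. We
prove this for the entanglement entropy per site, but the state itself
needs $Jt\gg s^{5/3}$. The delay comes from the edges of the sound
cone. A site inside the cone sends a fraction of order $s/Jt$ of its
particles into the block. At the edges the group velocity is
stationary, and about $s$ sites each send the much larger fraction
$(s/Jt)^{1/2}$. A suitable quartic observable detects their number
statistics as long as $s(s/Jt)^{3/2}$ is not small.

Several tools are taken from classical probability. The use of a
$\chi^2$ distance, expanded in orthogonal polynomials and controlled
by a strict sub-Gaussian bound, follows Ref.~\cite{BCG}. Bounding
products of characteristic functions by the Brascamp-Lieb inequality
goes back to Ball \cite{BL}, and proving normality from small tensor
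contractions to Nualart and Peccati \cite{NP}. The main new
ingredients are an inequality for Laguerre polynomials, a $\chi^2$
bound that is uniform in the number of modes, and the evaluation of
that bound on the chain.

\section{Quenched dynamics and the steady state}

We consider a ring of $N$ sites, prepared in $|m\rangle^{\otimes N}$
with $m\ge1$ and evolving under
$H=-J\sum_{\langle i,j\rangle}b_i^\dagger b_j$. In terms of the
dimensionless time $x=2Jt$ one has $b_i(t)=\sum_jV_{ij}b_j$, where
$V_{ij}=V_{i-j}$ and
\begin{equation}\label{V}
V_l=\frac1N\sum_{n=1}^Ne^{ix\cos(2\pi n/N)+2\pi inl/N}.
\end{equation}
Let $\varrho_S$ be the reduced state of a set $S$ of $s\ge1$ sites.
We study its distance from the steady state $\sigma$,
\begin{equation}
d=\tfrac12\|\varrho_S-\sigma\|_{\rm tr},\qquad
\sigma=\varrho_G^{\otimes s},\qquad
\varrho_G=\sum_{n\ge0}\frac{m^n}{(m+1)^{n+1}}|n\rangle\langle n|.
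\end{equation}

The vectors $v_j=(V_{ij})_{i\in S}\in\mathbb C^s$ satisfy
$\sum_jv_jv_j^\dagger=1$, so $P_{jk}=v_j^\dagger v_k$ is a projector
of rank $s$. Define
\begin{equation}
p_j=P_{jj},\qquad p=\max_jp_j,\qquad Q=\sum_{j,k}|P_{jk}|^4 .
\end{equation}
Then $|P_{jk}|\le p\le1$ and $p^4\le\sum_jp_j^4\le Q\le p^2s$. Also,
$\sqrt Q$ is the Hilbert-Schmidt (HS) norm of the tensor
\begin{equation}
T=\sum_jv_j\otimes v_j\otimes\bar v_j\otimes\bar v_j .
\end{equation}

The letter $C$ denotes positive constants that may depend on $m$ but
never on $N$, $V$ or $S$. We write $A\asymp B$ if $1/C\le A/B\le C$,
and $A\sim B$ if $A/B\to1$.

\section{Relaxation for an arbitrary set of sites}
\label{sec:general}

The single number $Q$ decides whether $S$ has relaxed. This holds for
any lattice and any hopping matrix.

\begin{theorem}\label{T1}
For every unitary $V$ and every set $S$,
\begin{equation}\label{twosided}
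d\asymp\min\{1,\sqrt Q\},\qquad
0\le s\,\mathcal S(\varrho_G)-\mathcal S(\varrho_S)\le CQ,
\end{equation}
where $\mathcal S$ is the von Neumann entropy. Along any sequence
$(N,V,S)$ with $m$ fixed and $p^2/Q\to0$,
\begin{equation}\label{erf}
d\sim\erf\sqrt{Q/32}.
\end{equation}
\end{theorem}

The proof has five steps. We (i) represent $\sigma^{-1}\varrho_S$ by a
product of entire functions, (ii) bound one factor, and (iii) bound
the Gaussian integral of the product. We then (iv) expand the product
and (v) translate the expansion back to operators.

\subsection*{(i) A Gaussian integral}

The state $\varrho_S$ commutes with the particle number in $S$, and
$\sigma$ is a function of that number. On number-conserving operators,
$\tau(A)=\tr[\sigma A]$ is therefore a trace. With
$R=\sigma^{-1}\varrho_S\ge0$ we have $2d=\tau|R-1|$. We use the norm
$\|A\|^2=\tau(A^\dagger A)$, for which $\tau|A|\le\|A\|$.

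Wick ordering with respect to $\sigma$ is generated by
$W(z,w)=e^{z\cdot b^\dagger}e^{w\cdot b}e^{-mz\cdot w}$, with
$z,w\in\mathbb C^s$ and a bilinear dot product. It obeys
\begin{equation}\label{wick}
\tau[W(z,w)W(z',w')]=e^{mz\cdot w'+(m+1)w\cdot z'} .
\end{equation}
Put $\nu=\sqrt{m(m+1)}$. By Eq.~\eqref{wick}, the operators
${:}b^{\dagger\alpha}b^\beta{:}=\partial_z^\alpha\partial_w^\beta W(0,0)$
with $|\alpha|=|\beta|=n$, $n\ge0$, are orthogonal and have squared
norms $\nu^{2n}\alpha!\beta!$. They are complete among
number-conserving operators. Indeed, every matrix unit in the number
basis is a monomial times a function of the occupation numbers, and
polynomials are dense in $L^2$ of an exponentially decaying weight.

Let $z,w$ now be independent standard complex Gaussian vectors, and
write $\|F\|^2=\E|F(z,w)|^2$ for functions. The map
$\mathcal UA=\tau[AW(z/\sqrt\nu,w/\sqrt\nu)]$ sends
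${:}b^{\dagger\alpha}b^\beta{:}$ to $\nu^nw^\alpha z^\beta$, so it is
an isometry. From
$\langle m|e^{\xi b^\dagger}e^{\eta b}|m\rangle=L_m(-\xi\eta)$, where
$L_m$ is the Laguerre polynomial, we get
\begin{equation}\label{F}
F:=\mathcal UR=\prod_jf_m(\xi_j\eta_j),\qquad
\xi_j=v_j^\dagger z,\quad\eta_j=v_j^Tw,
\end{equation}
with
\begin{equation}\label{f}
f_m(y)=e^{-my/\nu}L_m(-y/\nu)=1-\tfrac14y^2+O(y^3).
\end{equation}
The coefficient $1/4$ is the same for all $m$, which is why the
filling drops out of Eq.~\eqref{erf}.

\subsection*{(ii) An inequality for Laguerre polynomials}

\begin{lemma}\label{L1}
For each integer $m\ge1$ there is $\theta<1$ such that
$|f_m(y)|\le e^{\theta|y|}$ for all $y\in\mathbb C$.
\end{lemma}

\begin{proof}
Let $\gamma=m/(2m+1)$ and $g(y)=e^{-\gamma y}L_m(y)$. We first show
that $|g(y)|<1$ for $y>0$, using Sonine's method \cite{Szego}. With
$\zeta=y/(4m+2)$ and $k=(m+\gamma)(1-\zeta)$, Laguerre's equation
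reads
\[
yg''+(1-2\zeta)g'+kg=0 .
\]
It implies that $ye^{-2\zeta}gg'$ is nondecreasing for $\zeta\ge1$.
Since $g$ has simple zeros and tends to zero, it has no critical point
there. Let $y_*$ be its last critical point. It lies beyond the zeros
$y_1,\dots,y_m$ of $L_m$, whose mean is $m$. By convexity
$\gamma=\sum_i(y_*-y_i)^{-1}\ge m/(y_*-m)$. Thus $y_*\ge3m+1$, and the
corresponding $\zeta_*$ lies in $[2/3,1)$.

Apply Cauchy's formula to $\sum_nL_n(y)u^n=(1-u)^{-1}e^{-yu/(1-u)}$ on
the circle $u=-qe^{2i\varphi}$, where $q=m/(m+1)$. This gives
\[
|g(y_*)|\le\frac{q^{-m}}{1+q}\,\frac2\pi\int_0^{\pi/2}
\rho\,e^{-\zeta_*(\rho^2-1)}\,d\varphi,\qquad
\rho^{-2}=\frac{|1-u|^2}{(1+q)^2}\le1-\tfrac89\sin^2\varphi .
\]
The prefactor $q^{-m}/(1+q)$ is less than $e/2$, because
$\int_m^{m+1}\log y\,dy<\log(m+\frac12)$. The integrand is at most
$\rho e^{-2(\rho^2-1)/3}$, which decreases from $1$ as $\rho$ grows.
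For $\varphi\ge\pi/4,\ \pi/3,\ 5\pi/12$ we have
$\rho^2\ge1.8,\ 3,\ 5.8$, so the integrand is below
$0.79,\ 0.46,\ 0.1$, respectively. Hence
\[
|g(y_*)|\le\frac e2\cdot\frac{3+0.79+0.46+0.1}{6}<0.99 .
\]

The function $D=g^2+yg'^2/k$ has derivative
$D'=(g'^2/k)[(1-\zeta)^{-1}-2+4\zeta]$. On $[0,y_*]$ it therefore
first decreases strictly and then increases. Since $D(0)=1$ and
$D(y_*)<1$, we get $|g|<1$ on $(0,y_*]$. Beyond $y_*$, $|g|$
decreases. Moreover, $y^{-1}\log|g|$ has negative limits at $0$ and
$\infty$. Writing $M=m+\frac12$ and $\Phi(y)=e^{my}L_m(y)$, we
conclude that
\begin{equation}\label{real}
|\Phi(y)|\le e^{Ay}\quad(y\ge0)\qquad
\text{for some }0<A<m+\gamma=\nu^2/M .
\end{equation}

To leave the real axis, note that
$e^{-\alpha^2/2}L_m(\alpha^2)=\langle m|e^{i\alpha(b+b^\dagger)}|m\rangle$
is the characteristic function of a probability distribution. Its
modulus is at most its value at $i\,{\rm Im}\,\alpha$, which is at
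most $e^{M({\rm Im}\,\alpha)^2}$. Therefore
\[
|\Phi(re^{i\vartheta})|\le e^{Mr\cos^2(\vartheta/2)} .
\]
Choose $\varphi_0\in(0,\pi/2)$ with $M\cos^2\varphi_0=A$. Then
$|\Phi|\le e^{Ar}$ for $2\varphi_0\le\vartheta\le\pi$. By this and
Eq.~\eqref{real}, the function
$\Phi(y)\exp(-Aye^{-i\varphi_0}/\cos\varphi_0)$ is bounded by $1$ on
both edges of the sector $0\le\vartheta\le2\varphi_0$. It has
exponential type and the opening is less than $\pi$, so by the
Phragm\'en-Lindel\"of principle it is bounded by $1$ inside. The lower
half plane follows by conjugation. Thus
$|\Phi(y)|\le e^{\sqrt{AM}|y|}$ everywhere, and $\sqrt{AM}<\nu$.
\end{proof}

\subsection*{(iii) A bound that is uniform in the number of modes}

We state this step in the generality needed in
Sec.~\ref{sec:periodic}. Write $Y_n=\sum_j(\xi_j\eta_j)^n$, so that
$\|Y_2\|^2=4Q$.

\begin{lemma}\label{L2}
Let $\sum_jv_jv_j^\dagger\le1$ and $m_j\in\{1,\dots,m_*\}$, and let
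$\theta$ be valid in Lemma~\ref{L1} for these fillings. If $a,r>0$ and
$ar\theta<2$, then
\[
\E\prod_j|f_{m_j}(r\xi_j\eta_j)|^a\le2e^{CQ},
\]
where $C$ depends only on $m_*$, $\theta$, $a$ and $r$.
\end{lemma}

\begin{proof}
Put $u_j=(\xi_j,\eta_j)\in\mathbb C^2$. The linear map
$(z,w)\mapsto(u_j)_j$ is a contraction. By Lemma~\ref{L1},
$\phi_j(u):=a\log|f_{m_j}(r\xi\eta)|\le\kappa_0|u|^2$ with
$\kappa_0=ar\theta/2<1$. Let $h_j(u)=\phi_j(u)\omega(|u|/\delta)$,
where $0\le\omega\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes
beyond $2$. Then
\[
\sum_j\phi_j(u_j)\le G+\kappa_0B,\qquad G=\sum_jh_j(u_j),\qquad
B=\sum_j|u_j|^2\mathbf 1_{|u_j|>\delta}.
\]
Fix conjugate H\"older exponents $K,K'$ with $\kappa_1=K'\kappa_0<1$.
It suffices to show, for one small $\delta$, that
$\E e^{KG}\le2e^{CQ}$ and $\E e^{\kappa_1B}\le e^{CQ}$.

For small $\delta$ each $h_j$ is smooth and has Hessian $O(\delta^2)$,
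by Eq.~\eqref{f}. The Hessian of $G$ then has operator norm
$O(\delta^2)$, by the contraction property. Averaging over the phase
of $z$ gives $\E G=0$, since $\log|f_m|$ is harmonic near the origin
and vanishes there. Next write
$h_j=-\frac14ar^2\,{\rm Re}(\xi\eta)^2+\tilde h_j$, where
$|\nabla\tilde h_j|\le C_\delta|u|^4$ on all of $\mathbb C^2$. The
quartic terms sum to a multiple of ${\rm Re}\,Y_2$, and
$\E|\nabla{\rm Re}\,Y_2|^2=4\|Y_2\|^2$. Using the contraction property
for the remainder, we get
\[
\E|\nabla G|^2\le CQ+C_\delta\sum_j\E|u_j|^8
\le CQ+C_\delta\sum_jp_j^4\le C_\delta Q .
\]
We use two standard Gaussian inequalities \cite{Pisier}. The
Maurey-Pisier inequality gives $\E e^{KG}\le\E e^{K^2|\nabla G|^2}$
when $\E G=0$. Gaussian concentration states that an $L$-Lipschitz
function deviates from its mean by more than $y$ with probability at
most $2e^{-y^2/2L^2}$. The function $\Gamma=|\nabla G|$ is
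$O(\delta^2)$-Lipschitz, and
$\Gamma^2\le2\E\Gamma^2+2(\Gamma-\E\Gamma)^2$. Fixing $\delta$ small
in terms of $K$ therefore gives $\E e^{KG}\le2e^{CQ}$.

For $B$ we use the geometric Brascamp-Lieb inequality \cite{BL}. For
$\sum_jv_jv_j^\dagger=1$ and functions $g_j\ge0$ it states that
\[
\E\prod_jg_j(u_j)\le\prod_j\bigl[\E g_j(u_j)^{1/p_j}\bigr]^{p_j},
\]
zero vectors being omitted. The case $\sum_jv_jv_j^\dagger\le1$
follows by adding vectors with $g_j=1$. Each $u_j/\sqrt{p_j}$ is a
standard Gaussian $u\in\mathbb C^2$, and $\kappa_1<1$, so
\[
\E e^{\kappa_1B}\le\prod_j\Bigl(1+\E\bigl[e^{\kappa_1|u|^2}
\mathbf 1_{p_j|u|^2>\delta^2}\bigr]\Bigr)^{p_j}
\le\prod_j(1+Cp_j^3)^{p_j}\le e^{CQ}.\qedhere
\]
\end{proof}

\subsection*{(iv) Expansion by degree}

Let $F_n$ be the part of $F$ of degree $n$ in each of $z$ and $w$.
These parts are orthogonal. Lemma~\ref{L2} with $a=2$ and a fixed
$r\in(1,1/\theta)$ gives
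\begin{equation}\label{tail}
\sum_nr^{2n}\|F_n\|^2\le2e^{CQ}.
\end{equation}
As a power series, $F=\exp\sum_{n\ge2}c_nY_n$ with $c_2=-1/4$ and
$|c_n|\le C^n$. Thus $F_0=1$, $F_1=0$ and $F_2=Z:=-Y_2/4$.

A homogeneous polynomial of degree $(n,n)$ has norm at most $n!$ times
the HS norm of any coefficient tensor representing it. For $Y_n$ that
HS norm is $(\sum_{j,k}|P_{jk}|^{2n})^{1/2}\le p^{n-2}\sqrt Q$. Hence,
for $n=n_1+\dots+n_k$,
\begin{equation}\label{prod}
\|Y_{n_1}\cdots Y_{n_k}\|\le n!\,p^{n-2k}Q^{k/2}\le n!\,Q^{n/4},
\qquad\text{so}\qquad\|F_n\|\le n!\,(CQ^{1/4})^n .
\end{equation}
Use Eq.~\eqref{prod} for $3\le n\le Q^{-1/8}$ and Eq.~\eqref{tail} for
larger $n$. For all sufficiently small $Q$ this yields
\begin{equation}\label{small}
\|F-1-Z\|\le CQ^{3/4}.
\end{equation}
If $Q$ is only bounded, but $p\to0$, every fixed term containing some
$Y_n$ with $n\ge3$ tends to zero. So for each $K$,
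\begin{equation}\label{medium}
\limsup\Bigl\|F-\sum_{n\le K}Z^n/n!\Bigr\|\le Cr^{-2K},
\end{equation}
where $C$ also depends on the bound on $Q$.

\subsection*{(v) The quartic observable}

Let $X_n=\mathcal U^{-1}Z^n$ and $\Delta=Q/4$. The Hermitian operator
\begin{equation}\label{X}
X=X_1=-\frac1{4\nu^2}\sum_j{:}B_j^{\dagger2}B_j^2{:}\,,\qquad
B_j=\sum_{i\in S}\bar V_{ij}b_i,
\end{equation}
satisfies $\tau(X)=0$ and $\tau(X^2)=\tau(RX)=\Delta$.

By Wick's theorem, a product of the $X_n$ is a finite sum of
Wick-ordered polynomials. Their coefficient tensors consist of copies
of $T$ joined by contractions, with no copy joined to itself. By the
Cauchy-Schwarz inequality, such a tensor with $k$ copies has HS norm
at most $Q^{k/2}$.

This improves to $pQ^{(k-1)/2}$ if some two copies share exactly $l$
contractions, with $1\le l\le3$. To see why, consider $l$-fold tensor
products of the $v_j$ or $\bar v_j$. Their Gram matrix is an entrywise
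product of $l$ copies of $P$ or $\bar P$, and has operator norm at
most $p^{l-1}$ by Schur's inequality. As a map from $l$ indices to
$4-l$ indices, $T$ thus has operator norm at most
$p^{(l-1)/2}p^{(3-l)/2}=p$. The two joined copies then form a tensor
of HS norm at most $p\sqrt Q$.

In the product $XX_n$, the term without contractions is $X_{n+1}$. The
terms in which $X$ is fully contracted with a single copy of $T$ sum
to $n\Delta X_{n-1}$. All others obey the improved bound. So
\begin{equation}\label{rec}
\|X^k\|\le C_kQ^{k/2},\qquad
\|X^k(XX_n-X_{n+1}-n\Delta X_{n-1})\|\le C_{k,n}\,p\,Q^{(k+n)/2}.
\end{equation}
The monic Hermite polynomials of variance $\Delta$ satisfy
$H_{n+1}(y)=yH_n(y)-n\Delta H_{n-1}(y)$. Iterating Eq.~\eqref{rec}
therefore gives
\begin{equation}\label{herm}
\|X_n-H_n(X)\|\le C_n\,p\,Q^{(n-1)/2}.
\end{equation}

We also need the variance of $X$ in the state $\varrho_S$ when $Q$ is
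bounded away from zero. The operator $X^2-X_2-\Delta$ has degree at
most $(3,3)$ and norm $O(\sqrt Q)$. By Eq.~\eqref{prod},
$F_0,\dots,F_3$ and $F_4-Z^2/2$ also have norm $O(\sqrt Q)$. Finally,
$\|X_2\|^2=\tau(X\cdot XX_2)=2\Delta^2+O(Q^{3/2})$ by Eq.~\eqref{rec}.
Together these give
\begin{equation}\label{var}
\tau(RX^2)=\tfrac12\|X_2\|^2+O(Q^{3/2})=\Delta^2+O(Q^{3/2}).
\end{equation}

We can now prove Eq.~\eqref{twosided}. For small $Q$,
Eq.~\eqref{small} gives
\begin{equation}\label{lin}
2d=\tau|X|+O(Q^{3/4}).
\end{equation}
By H\"older's inequality $\|X\|^3/\|X^2\|\le\tau|X|\le\|X\|$, so
$d\asymp\sqrt Q$ for $Q$ below some constant. Above that constant, the
Cauchy-Schwarz inequality and Eq.~\eqref{var} give
\[
\Delta^2=\bigl(\tau[(R-1)X]\bigr)^2\le2d\,\tau[(R+1)X^2]\le CdQ^2,
\]
so $d\asymp1$. The states $\varrho_S$ and $\sigma$ have the same mean
particle number. Their entropy difference therefore equals the
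relative entropy $\tau(R\log R)\le\log\|F\|^2$, which is at most $CQ$
by Eqs.~\eqref{tail} and \eqref{small}.

To prove Eq.~\eqref{erf}, let $p^2/Q\to0$. Since $\tau(X_n)=0$ for
$n\ge1$, Eq.~\eqref{herm} shows that all moments of $X/\sqrt\Delta$ in
the state $\sigma$ converge to those of a standard normal variable.
Passing to subsequences leaves three cases.

If $Q\to0$, Eq.~\eqref{lin} gives
$d\sim\sqrt{\Delta/2\pi}\sim\erf\sqrt{\Delta/8}$.

If $\Delta\to\Delta_0\in(0,\infty)$, then $p\to0$. Combine
Eqs.~\eqref{medium} and \eqref{herm}, pass to the limit at fixed $K$,
and then let $K\to\infty$. With $\mathcal N$ a centred normal variable
of variance $\Delta_0$, this gives
\[
2d\to\E\Bigl|\sum_{n\ge1}\frac{H_n(\mathcal N)}{n!}\Bigr|
=\E\bigl|e^{\mathcal N-\Delta_0/2}-1\bigr|=2\erf\sqrt{\Delta_0/8}.
\]

If $Q\to\infty$, use Chebyshev's inequality and Eq.~\eqref{var}. The
outcome $X>\Delta/2$ has probability $O(Q^{-1})$ in $\sigma$ and
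$1-O(Q^{-1/2})$ in $\varrho_S$, so $d\to1$. This proves
Theorem~\ref{T1}.

\section{Relaxation rate for one site}
\label{sec:one}

We return to the ring. When $N\ge6x$ and $S$ is a block of $s\le x$
sites, the ring may be replaced by the infinite chain, on which
$V_l=i^lJ_l(x)$ is given by a Bessel function. Indeed, Eq.~\eqref{V}
equals $\sum_ni^{l+nN}J_{l+nN}(x)$. Each additional term that this
produces in $T$ or $p_j$ contains a Bessel function of order
$|l|\ge2x$, where $|J_l(x)|\le(x/2)^{|l|}/|l|!\le(e/4)^{|l|}$. Hence
$\sqrt Q$ and $p$ change by $O(e^{-x/C})$, which is negligible in all
that follows.

For $s=1$ we have $\sqrt Q=\sum_lJ_l(x)^4$. Graf's addition formula
reads
\begin{equation}\label{graf}
\sum_lJ_l(x)^2e^{il\vartheta}=J_0\bigl(2x\sin(\vartheta/2)\bigr).
\end{equation}
Parseval's identity and $J_0(y)^2=(1+\sin2y)/\pi y+O(y^{-2})$ then
give the known asymptotics \cite{Martin}
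\begin{equation}\label{Q1}
\sqrt Q=\frac2\pi\int_0^{\pi/2}J_0(2x\sin\varphi)^2\,d\varphi
=\frac{\log x+O(1)}{\pi^2x}.
\end{equation}
With $\hat n=b^\dagger b$, Eqs.~\eqref{X} and \eqref{lin} now yield
the exact rate
\begin{equation}
d\sim\frac{\tau|\hat n(\hat n-1)-4m\hat n+2m^2|}{8m(m+1)}\,
\frac{\log x}{\pi^2x}.
\end{equation}
At unit filling the first factor equals $21/128$.

\section{Relaxation of growing blocks}

Our main result covers blocks of every length.

\begin{theorem}\label{T2}
Let $x=2Jt$ exceed a constant, let $N\ge6x$, and let $S$ be a block of
$s$ consecutive sites. Then
\begin{equation}\label{main}
d\asymp\begin{cases}
s^2x^{-1}\log(ex/s^3),&1\le s\le x^{1/3},\\
s^{5/4}x^{-3/4},&x^{1/3}\le s\le x^{3/5},\\
1,&s\ge x^{3/5}.
\end{cases}
\end{equation}
If $x\to\infty$ and $s/x^{1/3}\to\infty$, then for every fixed filling
\begin{equation}\label{profile}
d\sim\erf\Bigl(\kappa\,\frac{s^{5/4}}{x^{3/4}}\Bigr),\qquad
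\kappa=\Bigl(\frac{\sqrt2-1}{5\pi^3}\Bigr)^{1/2}.
\end{equation}
For $x^{1/3}\le s\le x$ the entropy per site obeys
$0\le\mathcal S(\varrho_G)-\mathcal S(\varrho_S)/s\le C(s/x)^{3/2}$.
\end{theorem}

Since $d$ is nondecreasing in $s$, it is enough to treat $s\le x$. By
Theorem~\ref{T1} the task is to evaluate $Q$. We (a) express it
through a quantum walk in three dimensions, and derive (b) an upper
bound, (c) the asymptotics and (d) a lower bound.

\subsection*{(a) A three-dimensional walk}

Insert $V_l=(2\pi)^{-1}\int e^{ix\cos k+ikl}dk$ into
$T_{i_1i_2i_3i_4}$. The sum over $j$ enforces momentum conservation,
which we solve by taking the four momenta to be $k_1\pm(k_2+k_3)$ and
$k_1\pm(k_2-k_3)$. After shifting $k_1$ by $\pi/2$ we obtain
$|T_{i_1i_2i_3i_4}|=|A(n)|$, where
\[
A(n)=\int_{[-\pi,\pi]^3}e^{i\lambda\Psi(k)+in\cdot k}
\frac{d^3k}{(2\pi)^3},\qquad
\Psi=\sin k_1\sin k_2\sin k_3,\qquad\lambda=4x,
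\]
and $n=(i_1+i_2-i_3-i_4,\ i_1-i_2-i_3+i_4,\ i_1-i_2+i_3-i_4)$.

The amplitude $A(n)$ vanishes unless the components of $n$ have equal
parity. Each such $n$ determines the four sites up to translation,
their differences being $(\pm n_\alpha\pm n_\beta)/2$ with
$\alpha\ne\beta$. In terms of the norm
$|n|_*=\frac12\max_{\alpha\ne\beta}(|n_\alpha|+|n_\beta|)$, we
therefore have
\begin{equation}\label{walk}
Q=\sum_{n\in\mathbb Z^3}(s-|n|_*)_+|A(n)|^2 .
\end{equation}
Let $\Sigma(r)=\sum_{|n|_*\le r}|A(n)|^2\le1$, so that
$\frac s2\Sigma(s/2)\le Q\le s\Sigma(s)$. For $r\ge1$ put
$\mu=\lambda/r^3$ and
\[
\beta(r)=\frac1\lambda\begin{cases}\mu^{-1}\log^2(e\mu),&\mu\ge1,\\
\mu^{-1/2},&\mu\le1.\end{cases}
\]
Note that $\beta(r)/r^3$ is decreasing. We will show that
$Q\asymp s\beta(s)$, which gives Eq.~\eqref{main} and the entropy
bound.

\subsection*{(b) Upper bound}

We claim that $\Sigma(r)\le C\beta(r)$ for all $r\ge1$. This is
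trivial for $r\ge\lambda$, so let $r\le\lambda$.

At the eight points where all $|\sin k_\alpha|=1$, the Hessian of
$\Psi$ is invertible. Let $0\le\chi\le1$ be smooth, zero near these
points and one outside small balls around them. By stationary phase
\cite{Stein}, the part of $A(n)$ with amplitude $1-\chi$ is
$O(\lambda^{-3/2})$ uniformly in $n$. Its squares sum over
$|n|_*\le r$ to $O(r^3/\lambda^3)\le C\beta(r)$. Call the other part
$A_\chi(n)$.

Choose a smooth even $\phi\ge0$ of integral one, supported in
$[-\delta,\delta]^3$ for a small fixed $\delta$. Its Fourier transform
is real and satisfies $\hat\phi(y)\ge1/2$ for $|y|_*\le1$. Define
\[
I(k)=\int\phi(u)\,(\chi e^{i\lambda\Psi})(k+u/r)\,d^3u,
\qquad\text{so that}\qquad
\sum_n\hat\phi(n/r)^2|A_\chi(n)|^2=\int|I|^2\frac{d^3k}{(2\pi)^3}.
\]

Let $a\ge b\ge c$ be the distances of the components of $k$ from
$\pi\mathbb Z$. If the window of integration meets the support of
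$\chi$, the cosine of the component belonging to $c$ is bounded away
from zero on that window. Two integrations by parts in this component
give
\[
|I(k)|\le C\int_{[-\delta,\delta]^2}
\Bigl(1+\frac\lambda r\Bigl|a+\frac{u_1}r\Bigr|
\Bigl|b+\frac{u_2}r\Bigr|\Bigr)^{-2}du_1\,du_2 .
\]
Integrating, and using $c\le b$, we obtain the following bounds up to
constant factors:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{region}&|I(k)|&\int|I|^2\,d^3k\\ \hline
b\ge1/r&(1+\lambda ab/r)^{-2}&\lambda^{-1}\min\{\mu^{-1/2},\mu^{-3}\}\\
b<1/r\le a&(1+\lambda a/r^2)^{-1}&\lambda^{-1}(1+\mu)^{-1}\\
a<1/r&\mu^{-1}\log(1+\mu)&\lambda^{-1}\mu^{-1}\log^2(1+\mu)
\end{array}
\end{equation}
Each entry of the last column is at most $C\beta(r)$. This proves the
claim.

\subsection*{(c) Asymptotics}

Take $r=s$, and let $\mu\to0$ and $s/\lambda\to0$, so that
$\beta(s)=(s/\lambda)^{3/2}$. The part with amplitude $1-\chi$ and the
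last two regions in Eq.~\eqref{table} now contribute $o(\beta(s))$.

Around each of the eight points $k_0$ where all three sines vanish,
put $k=k_0+\sqrt{s/\lambda}\,q$. The first row of Eq.~\eqref{table}
bounds $|I|^2$ by a fixed integrable function of $q\in\mathbb R^3$.
For bounded $q$ and $u$, Taylor's formula gives
\[
\lambda[\Psi(k+u/s)-\Psi(k)]=\pm u\cdot y(q)+O(s/\lambda+\sqrt\mu),
\qquad y(q)=(q_2q_3,\,q_1q_3,\,q_1q_2),
\]
with a sign depending on $k_0$. Hence
$I(k+u/s)\overline{I(k)}\to e^{\pm iu\cdot y(q)}\hat\phi(y(q))^2$
locally uniformly in $q$. We may integrate this limit over $k$, since
the majorant and the Cauchy-Schwarz inequality control large $q$.

By Parseval's identity, this proves convergence of the Fourier
transforms of the positive measures
$\beta(s)^{-1}\sum_n\hat\phi(n/s)^2|A_\chi(n)|^2\delta_{n/s}$. By
L\'evy's continuity theorem the measures converge weakly. Integrating
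the even continuous function $(1-|y|_*)_+/\hat\phi(y)^2$ and using
Eq.~\eqref{walk}, we find
\begin{equation}\label{limit}
\frac{Q}{s\beta(s)}\to\frac8{(2\pi)^3}\int(1-|y(q)|_*)_+\,d^3q
=\frac{2\Omega}{5\pi^3}.
\end{equation}
Here $\Omega$ is the volume of $\{|y(q)|_*\le1\}$, and the last step
uses homogeneity. If $q_1$ has the largest modulus, this set is given
by $|q_1|(|q_2|+|q_3|)\le2$. Counting signs and the choice of the
largest component,
\[
\Omega=24\Bigl[\int_0^1a^2\,da+\int_1^{\sqrt2}\Bigl(4-a^2-\frac2{a^2}\Bigr)da
+\int_{\sqrt2}^\infty\frac2{a^2}\,da\Bigr]=128(\sqrt2-1).
\]
Thus $Q\sim32\kappa^2s^{5/2}x^{-3/2}$.

It remains to check the hypothesis of Eq.~\eqref{erf}. Esseen's
inequality \cite{Esseen} bounds the probability of an interval of
length $s$ by $Cs$ times the integral of the modulus of the
characteristic function over $[-1/s,1/s]$. With Eq.~\eqref{graf} and
$|J_0(y)|\le|y|^{-1/2}$, this gives $p\le C\sqrt{s/x}$. So
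$p^2/Q\le C\sqrt\mu\to0$, and Eq.~\eqref{profile} follows for
$s=o(x)$. For longer blocks both sides tend to one, by monotonicity.

\subsection*{(d) Lower bound}

Equation~\eqref{limit} gives $Q\ge s\beta(s)/C$ for
$C_0\lambda^{1/3}\le s\le\lambda/C_0$, with some constant $C_0$. Since
$Q$ increases with $s$, this extends to $s\le x$.

For shorter blocks, choose a smooth even $\psi\ge0$ supported in
$[-\frac12,\frac12]$, with $\psi(0)>0$ and $\hat\psi\ge0$. Let
$\psi_r(k)=\prod_\alpha r\cos k_\alpha\,\psi(r\sin k_\alpha)$ when all
$|k_\alpha|<\pi/2$, and zero otherwise. For $1\le r\le\lambda^{1/3}$,
the substitution $u_\alpha=r\sin k_\alpha$ gives
\[
\int\psi_re^{i\lambda\Psi}d^3k
=\int\psi(u_1)\psi(u_2)\hat\psi(\mu u_1u_2)\,du_1du_2
\ge\frac{\log(e\mu)}{C\mu}=\frac{\sqrt{r^3\beta(r)}}C .
\]
The Fourier coefficients of $\psi_r$ are at most $C(1+|n|_*/r)^{-4}$.
Expand the left side by Parseval's identity and apply the
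Cauchy-Schwarz inequality on dyadic shells. By part (b), the shell
$2^jr<|n|_*\le2^{j+1}r$ contributes at most
$C2^{-j}\sqrt{r^3\beta(r)}$. For a large constant $L\ge C_0$, the
terms with $|n|_*\le Lr$ therefore supply at least half of the
integral. Hence $\Sigma(Lr)\ge\beta(r)/C$.

Taking $r=s/2L$ gives $Q\ge s\beta(s)/C$ for
$2L\le s\le2L\lambda^{1/3}$. For $s<2L$ the same bound follows from
Eq.~\eqref{Q1} and monotonicity. This completes the proof of
Theorem~\ref{T2}.

On a cubic lattice of dimension $D$ the propagator factorizes, and for
a cube of side $s$ the number $Q$ is replaced by $Q^D$. By
Theorem~\ref{T1}, the cube relaxes if and only if $s=o(x^{3/5})$, in
every dimension.

\section{Absence of early recurrences}

The condition $N\ge6x$ keeps excitations from travelling around the
ring. Local relaxation lasts much longer than that.

\begin{theorem}\label{T3}
For every integer $K\ge1$, every set of $s$ sites and all
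$N/6\le x\le N^K$,
\begin{equation}
d\le C_K\,s^{3/2}N^{-2^{-K-2}} .
\end{equation}
\end{theorem}

We use van der Corput's estimate \cite{Titch}. Let $k\ge2$ and
$L=2^{k-1}$. If a real function satisfies
$\Lambda\le|\varphi^{(k)}|\le h\Lambda$ on an interval of length
between $1$ and $N$, then the sum over that interval obeys
\[
\frac1N\Bigl|\sum_ne^{2\pi i\varphi(n)}\Bigr|\le
C_k\bigl(h^{2/L}\Lambda^{1/(2L-2)}+N^{-2/L}\Lambda^{-1/(2L-2)}\bigr).
\]
We may assume that $N$ is large. Choose $2\le k\le K+1$ with
$N^{-3/2}<xN^{-k}\le N^{-1/2}$. The $k$th derivative of the phase in
Eq.~\eqref{V} is a constant times $xN^{-k}$ times a sine or cosine.
Discard the $O(N^{15/16})$ terms for which this last factor has
modulus below $N^{-1/16}$. At most three intervals remain. On them the
estimate applies with $h=N^{1/16}$ and, up to constants,
$N^{-25/16}\le\Lambda\le N^{-1/2}$. This gives
$\max_l|V_l|\le C_kN^{-1/(8L)}$. The theorem follows from
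Theorem~\ref{T1} and $\sqrt Q\le p\sqrt s\le s^{3/2}\max_l|V_l|^2$.

Together with Theorem~\ref{T2}, this shows that a fixed block of a
large ring, once relaxed, stays relaxed at every instant up to any
prescribed power of $N$.

\section{Periodic initial states}
\label{sec:periodic}

Consider now $\bigotimes_j|m_j\rangle$, where the $m_j\ge0$ are not
all equal and have a period $\ell$ dividing $N$. Let $m$ be their mean
and define $\sigma$ and $\nu$ with this value. Fixed blocks again
converge to $\sigma$ \cite{CDEO}. Here the second moments are the
slowest to relax. Constants in this section may depend on the pattern.

\begin{theorem}\label{T4}
For large $x$, $N\ge6x$ and blocks of $s\ge2\ell$ sites,
$d\asymp\min\{1,s/\sqrt x\}$.
\end{theorem}

By monotonicity we may assume that $\epsilon=s/\sqrt x$ is below a
small constant. The isometry of step (i) does not require $m$ to be an
integer. With $\nu_j=\sqrt{m_j(m_j+1)}$ it gives
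\[
F=e^{F_1}\prod_{j:\,m_j\ge1}f_{m_j}(\nu_j\xi_j\eta_j/\nu),\qquad
F_1=\frac1\nu\sum_j(m_j-m)\xi_j\eta_j .
\]

For a periodic sequence $a_j=\sum_q\tilde a_qe^{iqj}$, with
$0\le q<2\pi$, the Fourier representation of $V$ yields
\[
\Bigl[\sum_j(a_j-\tilde a_0)v_jv_j^\dagger\Bigr]_{kl}
=\sum_{q\ne0}\tilde a_q\,e^{iq(k+l)/2}J_{k-l}\bigl(2x\sin(q/2)\bigr),
\]
up to the exponentially small error of Sec.~\ref{sec:one}. Different
$q$ are orthogonal on any $\ell$ consecutive entries of a diagonal.
Stationary phase gives $J_n(y)^2+J_{n+1}(y)^2\asymp1/y$ for large $y$
and $n=O(\sqrt y)$. The HS norm of this matrix is therefore
$O(\epsilon)$, and it is at least $\epsilon/C$ unless $a$ is constant.

Taking $a_j=m_j$ gives $\|F_1\|\asymp\epsilon$. Taking $a_j=\nu_j$,
whose mean is at most $\nu$ by concavity, gives
$\sum_j(\nu_j/\nu)v_jv_j^\dagger\le1+C\epsilon$.

Fix $a>2$ and $r>1$ with $ar^2\theta<2$. For small $\epsilon$,
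Lemma~\ref{L2} applies to the vectors $(\nu_j/r\nu)^{1/2}v_j$, with
$r^2$ in place of $r$. Also, if $\varsigma_i$ are the singular values
of the bilinear form $F_1$, then
$\E|e^{F_1}|^K=\prod_i(1-K^2\varsigma_i^2/4)^{-1}$, which is bounded
for fixed $K$ and small $\epsilon$. H\"older's inequality now gives
$\sum_nr^{2n}\|F_n\|^2\le C$.

As in step (iv), $\|F_n\|\le n!\,[C(\epsilon+Q^{1/4})]^n$, and hence
\[
\|F-1-F_1\|\le C(\epsilon^2+\sqrt Q)\le C\epsilon^2\log(e/\epsilon),
\]
where we used $Q\le Cs\beta(s)$. The Hermitian quadratic operator
$X'=\mathcal U^{-1}F_1$ satisfies $\|X'^2\|\le C\|X'\|^2$ by Wick's
theorem. So $\tau|X'|\asymp\epsilon$ as in step (v), and
$d\asymp\epsilon$.

\section{Summary and discussion}

We have found the trace distance between a block and its steady state
after the Mott quench, up to constants for all block lengths, and with
the exact constant for one site and for $s\gg(Jt)^{1/3}$. Relaxation
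takes place in stages. The second moments are stationary from the
start, and the entanglement entropy per site is maximal once
$Jt\gg s$. Nevertheless, for $s\ll Jt\ll s^{5/3}$ a single measurement
of the quartic observable \eqref{X} distinguishes the block from its
steady state with probability tending to one. For $Jt\gg s^{5/3}$,
within the stated range of times, no measurement does appreciably
better than guessing.

Theorem~\ref{T1} applies to any number-conserving quadratic
Hamiltonian, and equally to passive optical networks. It reduces the
relaxation of a Mott state to the single-particle quantity $Q$. The
proof does use number states, through the product form \eqref{F} and
Lemma~\ref{L1}. Whether the exponent $5/3$ also governs the correlated
initial states of Ref.~\cite{CE}, and how it is changed by a weak
interaction, remain open questions.

\end{document}
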